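\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Inverse scattering from cross sections]{Inverse scattering from averaged and total cross sections for potentials with a Yukawa tail}
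\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We treat the three dimensional Schr\"odinger equation whose potential is an unknown Yukawa potential plus a smooth non-radial core. Only intensities are measured. We prove that the differential cross section, averaged over all orientations of the target, determines the potential up to a Euclidean isometry, under an explicit condition which holds on an open dense set of cores. Two scalar functions of the energy are enough. For a target of fixed orientation, the total cross section determines the even part of every such potential. It determines the whole potential, up to inversion, for analytic cores and for generic smooth cores.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the recovery of the potential in the equation
\begin{equation}\label{SE}
-\Delta\psi+V\psi=k^2\psi,\qquad V(x)=-Q\frac{\exp(-\mu r)}{r}+q(x)
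\end{equation}
in $\R^3$. Here, $r=|x|$, $k>0$, $Q\in\R\setminus\{0\}$ and $\mu>0$. The \emph{core} $q$ belongs to the Fr\'echet space $\cE$ of real smooth functions such that $e^{ar}\partial^\alpha q$ is bounded for all $a$ and $\alpha$. Thus $\cE$ contains $C_c^\infty(\R^3)$ and all finite sums of Gaussians. Such a potential models a charged particle of arbitrary shape in a plasma. No smallness is assumed, and bound states are allowed.

To state the problem, we recall what is measured in a scattering experiment. For $\omega\in\Sp$, the \emph{scattering amplitude} $f$ is defined by the solution
\[
\psi(r\theta)=e^{ikr\theta\cdot\omega}+f(k,\theta,\omega)\frac{e^{ikr}}{r}+o(r^{-1}),\qquad r\to\infty .
\]
A detector records only $|f|^2$. The attenuation of the beam gives the \emph{total cross section} $\sigma$, whose mean we denote by $\bar\sigma$:
\[
\sigma(k,\omega)=\int_{\Sp}|f(k,\theta,\omega)|^2d\theta,\qquad
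\bar\sigma(k)=\frac1{4\pi}\int_{\Sp}\sigma(k,\omega)\,d\omega .
\]
In a gas or a plasma, the targets are randomly oriented. One then observes only the \emph{averaged differential cross section}
\[
I(k,\vartheta)=\int_{SO(3)}|f(k,O\theta,O\omega)|^2\,dO,\qquad \theta\cdot\omega=\cos\vartheta .
\]
Note that $\bar\sigma=2\pi\int_0^\pi I\sin\vartheta\,d\vartheta$. The function $I$ is unchanged by isometries of the target, and $\sigma$ is unchanged by translations and by $x\mapsto-x$. In particular, it is no restriction to put the Yukawa center at the origin. The question is whether these are the only ambiguities.

We first review the results which use the whole scattering operator. Sasaki \cite{Sa08} considered the Hartree equation whose external and interaction potentials are of Yukawa type, and determined their four parameters. General interactions were later recovered by Sasaki \cite{Sa12} and by Campos--Killip--Murphy--Vi\c{s}an \cite{CKMV}. In \cite{Sa08}, as in Weder \cite{We}, a small amplitude limit reduces the recovery of the external potential to the linear problem. That problem is solved by high energy limits (see Enss--Weder \cite{EW}) such as
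\begin{equation}\label{Born}
-4\pi f(k,\theta,\omega)=\int_{\R^3}e^{-ik(\theta-\omega)\cdot x}V(x)\,dx+o(1),\qquad k\to\infty .
\end{equation}
If the phase is known, fewer data suffice. Novikov \cite{No94} used one energy for exponentially decreasing potentials, and Rakesh--Salo \cite{RS} used two opposite incident directions for compactly supported ones.

We next review the problem without phase, which is posed in Chapter X of Chadan--Sabatier \cite{CS}. Klibanov \cite{Kl}, Klibanov--Romanov \cite{KR} and Novikov \cite{No15} obtained uniqueness from the moduli of fields at finite distance. Novikov \cite{No16} used $|f|^2$, measured repeatedly with known scatterers added to the target. In all these works the orientation of the target is fixed. We know of no global uniqueness theorem for non-radial potentials from $I$ or from $\sigma$.

The approximation \eqref{Born} cannot give such a theorem. In that approximation $I$ depends only on the spherical means of $|\widehat V|^2$. These do not change if each multipole component of $V$ is rotated in a different way. The missing information has to come from multiple scattering, and our aim is to extract it.

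We need some notation. Let $\cH_\ell\subset L^2(\Sp)$ be the space of spherical harmonics of degree $\ell$, let $\Pi_\ell$ be the projection onto it, and put $q_\ell(r,\cdot)=\Pi_\ell\, q(r\,\cdot)$. Let $\cF$ be the manifold of orthonormal pairs $g=(\omega,\eta)$, with its invariant probability measure $dg$. We set
\[
h_b(g)=\int_\R q(b\omega+s\eta)\,ds,\qquad
\varphi_tg=(\omega\cos t+\eta\sin t,\,-\omega\sin t+\eta\cos t).
\]
Thus $h_b$ is the X-ray transform of $q$ on the lines at distance $b$ from the origin. We say that $b>0$ \emph{exposes} the plane spanned by $g_0=(\omega_0,\eta_0)$ if $h_b$ attains its maximum exactly at $(\omega_0,\pm\eta_0)$, its Hessian there is non-degenerate, and $t\mapsto h_b(\varphi_tg_0)$ is not even. Consider the following condition:
\begin{enumerate}
\item[(G)] For $\ell=1,2$, the functions $q_\ell(r,\cdot)$, $r>0$, span $\cH_\ell$. Moreover, infinitely many planes are exposed.
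\end{enumerate}
Below, $V^1$ and $V^2$ are potentials of the form \eqref{SE}, and the superscript $j$ marks the objects attached to $V^j$. The cross sections are real analytic in $k>0$, so it is enough to know them on an interval.

Our first result recovers the tail.

\begin{theorem}\label{thm:tail}
For any $q\in\cE$, the function $\bar\sigma$ determines $Q$ and $\mu$. More precisely, $\mu/2$ is the largest $a$ such that $\bar\sigma$ continues meromorphically to $0<\Im k<a$. In the variable $u=(1+4k^2/\mu^2)^{-1/2}$, its poles in a narrow sector about the positive axis are asymptotic, as a set, to the progression
\[
(4n+2-\operatorname{sign}Q)/\zeta_0,\quad n=1,2,\dots,\qquad\text{where}\quad 2|Q|K_0(\zeta_0)=\mu .
\]
Here, $\zeta_0>0$ and $K_0$ is the modified Bessel function.
\end{theorem}

The main result concerns randomly oriented targets.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
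\item Assume that $q^1$ satisfies {\rm(G)}, and let $q^2\in\cE$ be arbitrary. If
\begin{equation}\label{data}
\bar\sigma^1(k)=\bar\sigma^2(k),\qquad I^1(k,\pi)=I^2(k,\pi)
\end{equation}
on an interval of $k$, then $V^2=V^1\circ O$ for some $O\in O(3)$. In particular, this holds if $I^1=I^2$.
\item Condition {\rm(G)} holds on an open dense subset of $\cE$.
\end{enumerate}
\end{theorem}

For a fixed orientation, attenuation alone is sufficient. We call $q\in\cE$ \emph{analytic} if it extends holomorphically to some region $|\Im x|<\delta(1+|\Re x|)$ and is $O(|x|^{-2})$ there. Finite sums of Gaussians times polynomials are examples.

\begin{theorem}\label{thm:total}
There is a residual set $\cE_0\subset\cE$ with the following property. Assume that $\sigma^1(k,\omega)=\sigma^2(k,\omega)$ for all $\omega$ and all $k$ in an interval. Then $V^1$ and $V^2$ have the same even part. Furthermore, $V^2(x)\equiv V^1(x)$ or $V^2(x)\equiv V^1(-x)$ in each of these cases:
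\begin{enumerate}[(a)]
\item $q^1$ is even;
\item $q^1$ and $q^2$ are analytic;
\item $q^1\in\cE_0$.
\end{enumerate}
\end{theorem}

\begin{rem}
In Theorem \ref{thm:main}, two real functions of one variable determine a smooth function of three variables. The proof rests on analytic continuation and gives no stability estimate. The number $Q$ may be arbitrarily small, but $Q\ne0$ is essential to the method. We do not know whether (G) or the alternatives (a)--(c) can be dropped.
\end{rem}

The paper is organized as follows. In Section \ref{sec:direct}, we describe the logarithmic branch point of the scattering matrix at $k=i\mu/2$. This singularity is classical. Martin \cite{Ma} used the corresponding cut of one partial wave to recover radial potentials, and the unphysical sheet was studied in \cite{BGMT,FK}.

Section \ref{sec:rel} contains the main new step. Poles accumulate at the branch point, so we cannot simply continue around it. We prove that the logarithm may nevertheless be treated as an independent variable. Together with unitarity, this splits one scalar identity into infinitely many polynomial identities between partial wave blocks.

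In Section \ref{sec:high}, we compute the high energy limits of these identities by the averaging method of Weinstein \cite{Wein}. Theorems \ref{thm:main} and \ref{thm:total} are proved in Sections \ref{sec:main} and \ref{sec:total}. Theorem \ref{thm:tail} depends only on Section \ref{sec:direct} and is proved in Appendix \ref{app}.

\section{Direct Problem}\label{sec:direct}
Choose $\delta_0\in\R$ so that $-\mu^2/4$ is not an eigenvalue of $-\Delta+V_0$, where
\[
V_0=-Qe^{-\mu r}/r+\delta_0e^{-r^2}.
\]
This is possible because the negative eigenvalues increase strictly with $\delta_0$. From now on we write $q=V-V_0$. This changes the core by a radial Gaussian, which affects none of our hypotheses or conclusions.

Put $\Lambda=\sum\ell\,\Pi_\ell$ and $J=(-1)^\Lambda$. The transpose $X^T$ and the conjugate $\overline X$ of an operator are defined through its kernel. For $\rho\ge1$, we use two Banach spaces. The space $\cD_\rho$ consists of the \emph{diagonal} operators $D=\sum D_\ell\Pi_\ell$ with $\sup\rho^{-\ell}|D_\ell|<\infty$. The space $\cR_\rho$ consists of the operators $X=X^T$ such that $\rho^\Lambda X\rho^\Lambda$ is of trace class.

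The scattering matrix $S(k)$ is unitary, and $S-1$ has the kernel $ikf/2\pi$. Let $R(k)$ be the outgoing resolvent of $-\Delta+V$. Define $E(k)Y=j_\ell(kr)Y(x/r)$ for $Y\in\cH_\ell$, where $j_\ell$ is the spherical Bessel function. The expansion of a plane wave gives
\begin{equation}\label{S}
\sS(k):=i^\Lambda S(k)\,i^{-\Lambda}=1-2ik\,E^T(V-VRV)E .
\end{equation}
This operator is symmetric and unitary, so $\overline{\sS}=\sS^{-1}$ for $k>0$. We denote by $R_0$ and $\sS_0=\sum s_\ell\Pi_\ell$ the corresponding operators for $V_0$, and we set
\[
B=\sS-\sS_0,\qquad \Gamma(X,D)=X(1+DX)^{-1}.
\]
Then unitarity takes the form
\begin{equation}\label{unit}
\overline B=-D\,\Gamma(B,D)\,D,\qquad D=\sS_0^{-1},\quad k>0 .
\end{equation}

Let $\cU$ be the union of the strip $0<\Im k<\mu$ and a small neighborhood of $(0,\infty)$. It is standard that $e^{-\mu r/2}R(k)e^{-\mu r/2}$ is meromorphic in $\cU$. Its poles come from the finitely many negative eigenvalues, and they are simple and of finite rank. Put $k_0=i\mu/2$, $\Omega=\cU\setminus i[\mu/2,\mu)$ and
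\[
\ep=1+\frac{4k^2}{\mu^2},\quad z=1+\frac{\mu^2}{2k^2}=\frac{\ep+1}{\ep-1},\quad
\gamma=\frac{iQ}{2k},\quad \tau=\log\ep,\quad u=\ep^{-1/2},
\]
with the principal branches on $\Omega$. We use $\ep$ as a coordinate near $k_0$. Let $P_\ell$ and $\sQ_\ell$ be the Legendre functions, and set
\[
p=P_\Lambda(z),\qquad G=p^{-1}.
\]
At $k_0$ we have $z=-1$, $p=J$ and $\gamma=Q/\mu$.

\begin{prop}\label{prop:direct}
\begin{enumerate}[(i)]
\item In $\Omega$ we have
\[
\sS_0=1+2\gamma\,\sQ_\Lambda(z)+C_0=\tau\gamma p+A .
\]
The diagonal operators $C_0$ and $A$ are meromorphic in $\cU$ and holomorphic at $k_0$. The values of $C_0$ are of trace class, those of $A$ lie locally in some $\cD_\rho$, and $A(k_0)$ is real.
\item For every $\rho$, $B$ is meromorphic in $\cU$ with values in $\cR_\rho$. At $k_0$ it has at most a simple pole, of finite rank. The operator $JB$ is self-adjoint for imaginary $k$.
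\end{enumerate}
\end{prop}

\begin{proof}
Since $\sum(2\ell+1)|j_\ell(kr)|^2\le e^{2|\Im k|r}$, the operator $V_0E$ is Hilbert--Schmidt in the strip, and so is $e^{\mu r/2}V_0E$ near the real axis. Hence (i) follows from \eqref{S} and the classical formulas
\[
\int_0^\infty e^{-\mu r}j_\ell(kr)^2r\,dr=\frac{\sQ_\ell(z)}{2k^2},\qquad
\sQ_\ell(z)=\frac\tau2P_\ell(z)-\sum_{m=1}^\ell\frac{P_{m-1}(z)P_{\ell-m}(z)}m .
\]
For imaginary $k$, the operator $E\,i^{-\Lambda}$ is real. This gives the assertions on reality and self-adjointness.

The resolvent identity yields
\[
B=-2ik\,\Psi^T(q-qRq)\Psi,\qquad \Psi=E-R_0V_0E .
\]
As $q\in\cE$, it remains to show that for each $\rho$ there is $a$ such that
\begin{equation}\label{barrier}
\|e^{-ar}\Psi\Pi_\ell\|\le C\rho^{-\ell},
\end{equation}
locally uniformly in $k$ off the poles of $R_0$. For a normalized $Y\in\cH_\ell$, write $\Psi Y=r^{-1}\psi(r)Y$ and $y=|\psi|$. Then $\|e^{-\mu r}y\|_{L^2(0,\infty)}\le C$, $y=O(r^{\ell+1})$ at $0$, and
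\[
\psi''=\bigl(\ell(\ell+1)r^{-2}+V_0-k^2\bigr)\psi .
\]
If $c$ is small and $\ell$ is large, Kato's inequality gives $y''\ge\ell^2y/4r^2$ on $(0,c\ell)$. Hence $r^{-\ell/2}y$ is non-decreasing there. For $M>1$ we obtain
\[
\int_0^{c\ell/M}y^2dr\le M^{-\ell}\int_0^{c\ell}y^2dr\le CM^{-\ell}e^{2\mu c\ell},\qquad
\int_{c\ell/M}^\infty e^{-2ar}y^2dr\le Ce^{-2(a-\mu)c\ell/M}.
\]
Taking first $M$ and then $a$ large, we get \eqref{barrier}.
\end{proof}

We next estimate the diagonal operators near $k_0$.

\begin{lem}\label{lem:G}
For small $\ep$, the following bounds hold:
\begin{enumerate}[(i)]
\item $|G_\ell|\le1$ if $|\arg\ep|\le\pi/4$;
\item $|G_\ell|\le2$ if $|\ep|\le c(\ell+1)^{-2}$, where $c>0$ is a constant;
\item $|G_\ell|\le C(\ell+1)^5$ if $\Re u\ge u_0$, for any fixed large $u_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_i\in(-1,1)$ be the zeros of $P_\ell$. We have $z+1=2\ep/(\ep-1)$ and
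\[
|P_\ell(z)|=\prod_i\Bigl|1-\frac{z+1}{1+x_i}\Bigr|,\qquad \sum_i\frac1{1+x_i}=\frac{\ell(\ell+1)}2 .
\]
This proves (i) and (ii). For (iii), write
\[
z-x_i=\frac{1-x_i}{\ep-1}\,(u^{-1}+iy_i)(u^{-1}-iy_i),\qquad y_i^2=\frac{1+x_i}{1-x_i}\ge\frac1{\ell(\ell+1)} .
\]
The point $u^{-1}$ lies in a fixed disc tangent to the imaginary axis at $0$. Hence $|u^{-1}\pm iy_i|\ge cy_i^2$ if $x_i\le0$, and so $|z-x_i|\ge c\ell^{-4}$ for all $i$. The Gauss weights $2/((1-x_i^2)P_\ell'(x_i)^2)$ have sum $2$, so $|P_\ell'(x_i)|\ge1$. The partial fraction expansion of $1/P_\ell$ gives (iii).
\end{proof}

In the sector $|\arg\zeta|\le\pi/4$, the function $K_0$ tends to $\infty$ at $0$ and to $0$ at $\infty$. We can therefore fix $\phi\in(0,\pi/4)$ such that the simple root $\zeta_0>0$ is the only solution of $2|Q|K_0(\zeta)=\pm\mu$ in $|\arg\zeta|\le\phi/2$.

\begin{lem}\label{lem:s}
There is $N_0$ such that, for small $\ep$ with $|\arg\ep|\le\phi$, we have $|s_\ell|\ge1/2$ unless $N_0^{-1}\le\ell/|u|\le N_0$. In that range, uniformly,
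\[
s_\ell=1-(-1)^\ell\frac{2Q}{\mu}K_0\Bigl(\frac{2\ell+1}u\Bigr)+o(\ell^{-1}).
\]
In particular, $\sS_0^{-1}$ remains bounded as $\ep\to0$ on the ray $\arg\ep=\phi$.
\end{lem}

\begin{proof}
Write $-z=\cosh\alpha$ with $\alpha=2u^{-1}+O(u^{-3})$. Then
\[
(-1)^{\ell+1}\sQ_\ell(z)=\sQ_\ell(\cosh\alpha)=\int_1^\infty\frac{\alpha\,e^{-(\ell+1/2)\alpha x}\,dx}{2\sqrt{\sinh\frac{\alpha(x+1)}2\,\sinh\frac{\alpha(x-1)}2}} .
\]
For $|\arg y|\le\pi/4$ we have $(y/\sinh y)^{1/2}=1+O(\min\{|y|^2,1\})$. Hence the integral equals $K_0((\ell+\frac12)\alpha)+O((\ell+1)^{-2})$. The entries of $C_0$ are uniformly $o(\ell^{-1})$, because $C_0$ is continuous in trace norm. The lemma now follows from Proposition \ref{prop:direct}(i).
\end{proof}

\section{Polynomial Relations}\label{sec:rel}
In this section, $V^j=V_0+q^j$, $j=1,2$, have the same tail. By a \emph{polynomial} $\cP(X,X',G)$ we mean a function which, for every $\rho$, is a continuous polynomial on $\cR_{\rho'}^2\times\cD_\rho$ for some $\rho'$. We introduce the formal power series in $t$
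\[
D_t=t(\gamma p+tA)^{-1}=t\gamma^{-1}G+O(t^2).
\]
It is obtained from $\sS_0^{-1}$ by replacing $1/\tau$ with $t$.

\begin{prop}\label{prop:key}
Assume that $\cP(B^j,\overline{B^j},G)$ is independent of $j$ for all $k>0$. Then so is the formal power series
\[
\cP\bigl(B^j,\,-D_t\Gamma(B^j,D_t)D_t,\,G\bigr).
\]
\end{prop}

\begin{proof}
We first clear denominators. For trace class $K$, both $\det(1+K)$ and $\det(1+K)(1+K)^{-1}$ are entire in $K$ and bounded on bounded sets \cite{Si}. Along a direction of finite rank they are polynomials, of degree at most the rank. We apply this after conjugation by $\rho'^\Lambda$. Put $d=\det(1+DB^1)\det(1+DB^2)$. By Proposition \ref{prop:direct}(ii), there are $n_1,n_2$ and $\ep_0>0$ such that
\[
\Xi(\ep,D,G)=\ep^{n_1}d^{\,n_2}\sum_{j=1,2}(-1)^j\,\cP\bigl(B^j,-D\Gamma(B^j,D)D,G\bigr)
\]
is holomorphic and bounded on bounded subsets of $\{|\ep|<\ep_0\}\times\cD_\rho^2$, for every $\rho$. Here $D$ and $G$ are independent variables. By \eqref{unit} and analytic continuation in $\Omega$, we have
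\begin{equation}\label{Xi}
\Xi\bigl(\ep,(\tau\gamma p+A)^{-1},G(\ep)\bigr)=0,\qquad \tau=\log\ep,
\end{equation}
for small $\ep$ on the ray $\arg\ep=\phi$. The rest of the proof has three steps.

(Step I.) Regard $\tau$ as a free parameter with $\Im\tau\ge\phi$. Let $D^{(m)}(\tau)$ and $G^{(m)}$ be the coefficients of $\ep^m$ in $(\tau\gamma p+A)^{-1}$ and in $G$, taken entry by entry. Since $A(k_0)$ and $Q\ne0$ are real,
\[
D^{(0)}(\tau)=\bigl(\tau Q\mu^{-1}J+A(k_0)\bigr)^{-1}
\]
is uniformly bounded. Each $D^{(m)}$ is a polynomial in $\tau$ and $D^{(0)}$ with coefficients in some $\cD_\rho$. Formal substitution in the left side of \eqref{Xi} gives a series $\sum\ep^m\Phi_m(\tau)$. By Cauchy's estimates, each $\Phi_m$ is holomorphic and polynomially bounded in the half-plane.

This series is asymptotic on the ray. Indeed, we use the identity
\[
\frac1s=\sum_{m<M}\frac{(s_*-s)^m}{s_*^{m+1}}+\frac{(s_*-s)^M}{s_*^Ms}
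\]
with $s=s_\ell$ and $s_*=1/D^{(0)}_\ell(\tau)$. We have $|s-s_*|\le C^{\ell+1}|\tau\ep|$, and $|s|\ge c$ by Lemma \ref{lem:s}. So the remainder is $O(|\tau\ep|^M)$ in $\cD_\rho$, with $\rho$ depending on $M$. The same argument applies to $G$ by Lemma \ref{lem:G}(i).

If $\Phi_m$ is the first coefficient which is not identically zero, then \eqref{Xi} gives $\Phi_m(\tau)=O(e^{\Re\tau/2})$ as $\Re\tau\to-\infty$ on $\Im\tau=\phi$. But a nonzero polynomially bounded holomorphic function in a half-plane has a convergent logarithmic integral on the boundary \cite{Ko}. Hence all $\Phi_m$ vanish.

(Step II.) Let $\tau\to i\infty$. By the same identity, $D^{(m)}(\tau)$ has an asymptotic expansion in $t=1/\tau$, valid to each order in some $\cD_\rho$. It is the coefficient of $\ep^m$ in $D_t$. The expansions of the $\Phi_m$ are obtained by substitution. Therefore $\Xi(\ep,D_t,G(\ep))$ vanishes as a formal series in $(\ep,t)$.

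Fix a power of $t$. Its coefficient has the form $F(\ep)=\widetilde\Xi(\ep,G(\ep))$, where $\widetilde\Xi$ is holomorphic and bounded on bounded subsets of $\{|\ep|<\ep_0\}\times\cD_\rho$ for every $\rho$. We have shown that the formal Taylor series of $F$ is zero.

(Step III.) We prove that $F=0$. Let $F_N(\ep)=\widetilde\Xi(\ep,\sum_{\ell<N}G_\ell(\ep)\Pi_\ell)$. By Lemma \ref{lem:G}(ii), $F_N$ is holomorphic in $|\ep|\le cN^{-2}$. There $|F_N|\le C$ and $|F_N-F_{N-1}|\le C_\rho\rho^{-N}$ for every $\rho$. The truncations of $G^{(m)}$ converge in some $\cD_\rho$. Hence the $m$-th Taylor coefficient $F_{N,m}$ of $F_N$ tends to that of $F$, which is $0$. It follows that
\[
|F_{N,m}|\le C_\rho\sum_{n>N}\rho^{-n}(n^2/c)^m .
\]
Given $K\ge1$, take $\rho=e^{3K}$. For $m\le KN$ we have $(n/N)^{2m}\le e^{2Kn}$. Thus, for $0<\ep\le c/(eN^2)$,
\[
|F_N(\ep)|\le C_K\sum_{m\le KN}e^{-m}\sum_{n>N}e^{-Kn}+C\sum_{m>KN}e^{-m}\le C_K'e^{-KN}.
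\]
Also $|F-F_N|\le C_\rho\rho^{-N}$ for small $\ep>0$, by Lemma \ref{lem:G}(i). Choosing $N=\lfloor u\sqrt{c/e}\rfloor$, we see that $F(u^{-2})$ decays faster than every exponential as $u\to+\infty$. By Lemma \ref{lem:G}(iii), it is bounded and holomorphic in $\Re u>u_0$. The Phragm\'en--Lindel\"of principle implies $F=0$.

Finally, we continue each coefficient through $\Omega$ to $k>0$ and divide by $\ep^{n_1}d^{\,n_2}$. This is allowed because $d=1+O(t)$.
\end{proof}

We call a polynomial $\cP(X,G)$ a \emph{relation} if it is real for real $X,G$ and
\[
\cP(B^1(k),G(k))=\cP(B^2(k),G(k))\quad\text{for all }k>0 .
\]
Suppose that $\cP$ is homogeneous of degree $n$ in $X$. Decomposing $X$ into the blocks $\Pi_\ell X\Pi_{\ell'}$, we get the absolutely convergent expansion
\[
\cP(DXD,G)=\sum_\nu D^\nu\cP_\nu(X,G).
\]
Here, $\nu$ runs over the multisets of $2n$ indices, and $D^\nu=\prod_{\ell\in\nu}D_\ell$. We call $\cP_\nu$ the component of \emph{weight} $\nu$.

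\begin{prop}\label{prop:rel}
Let $\cP$ be a homogeneous relation.
\begin{enumerate}[(i)]
\item Every $\cP_\nu$ is a relation.
\item Every Taylor coefficient of $\cP_\nu(\Gamma(X,D),G)$ with respect to finitely many entries of $D$, at $D=0$, is a relation.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By complex conjugation, $\cP(\overline{B^j},G)$ is independent of $j$. The lowest power of $t$ in Proposition \ref{prop:key} shows that $\cP(GXG,G)$ is a relation. By iteration,
\[
\sum_\nu(G^\nu)^m\bigl(\cP_\nu(B^1,G)-\cP_\nu(B^2,G)\bigr)=0,\qquad m=0,1,2,\dots .
\]
The largest zero of $P_\ell$ increases strictly with $\ell$. Hence distinct multisets of the same size give distinct polynomials $\prod_{\ell\in\nu}P_\ell$. If $z>1$ is transcendental, the positive numbers $G^\nu$ are therefore distinct, and they accumulate only at $0$. Letting $m\to\infty$, we see successively that all terms vanish. The remaining $k$ follow by continuity.

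(ii) Let $\cP$ be a relation of weight $\nu$. Apply Proposition \ref{prop:key} to $\cP(\overline{B^j},G)$ and cancel the nonzero series $D_t^\nu$. We find that $\cP(\Gamma(B^j,D_t),G)$ is independent of $j$. The coefficient of $t$ shows that the derivative of $\cP$ in the direction $XGX$ is a relation. By (i), so is its derivative in the direction $X\Pi_mX$, which has weight $\nu\cup\{m,m\}$. Since $\partial\Gamma/\partial D_m=-\Gamma\Pi_m\Gamma$, induction gives (ii).
\end{proof}

\section{High Energy Limit}\label{sec:high}
Let $n_\ell=\sqrt{(2\ell+1)/4\pi}$, and let $Z_\ell^\omega(\theta)=n_\ell P_\ell(\theta\cdot\omega)$ be the normalized zonal harmonic. We put
\[
X_{\ell\ell'}(\omega)=\int_{\Sp}Z_\ell^\omega\,XZ_{\ell'}^\omega\,d\theta .
\]
The kernel of $\Pi_\ell X\Pi_{\ell'}$ at $(\omega,\omega)$ is $n_\ell n_{\ell'}X_{\ell\ell'}(\omega)$. For functions on $\cF$, we set
\[
\cA a(\omega)=\frac1{2\pi}\int_{\eta\perp\omega}a(\omega,\eta)\,d\eta,\qquad
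h_{b,m}=\frac1{2\pi}\int_0^{2\pi}e^{-imt}\,h_b\circ\varphi_t\,dt .
\]

\begin{prop}\label{prop:high}
Put $T=2ikB$. Let $k\to\infty$, $\ell/k\to b>0$ and $\ell'/k\to b'\neq b$. Then $\|T\|$ is bounded and $\|\Pi_\ell T\Pi_{\ell'}\|\to0$. Moreover, for fixed integers $m_0,\dots,m_n$ and each $\omega$,
\[
\bigl(T\Pi_{\ell+m_1}T\cdots\Pi_{\ell+m_{n-1}}T\bigr)_{\ell+m_0,\ell+m_n}(\omega)\to
\cA\Bigl(\prod_{i=1}^nh_{b,m_{i-1}-m_i}\Bigr)(\omega).
\]
\end{prop}

\begin{proof}
Let $v=r^{-1/2}e^{-\mu r/2}\in L^4$, so that $|V|\le Cv^2$. By Kenig--Ruiz--Sogge \cite{KRS}, the free resolvent is $O(k^{-1/2})$ from $L^{4/3}$ to $L^4$. A Neumann series gives $\|vRv\|+\|vR_0v\|=O(k^{-1/2})$. Also $\|vE\|^2=\sQ_0(z)/2k^2=O(k^{-2}\log k)$. Hence \eqref{S} gives, in norm,
\[
T=4k^2E^TqE+o(1)=i^\Lambda\mathcal B\,i^{-\Lambda}+o(1),
\]
where $\mathcal B$ has the kernel $(k/2\pi)^2\int e^{-ik(\theta-\theta')\cdot x}q(x)\,dx$. This is a semiclassical pseudodifferential operator on $\Sp$ with parameter $1/k$ and principal symbol $\int q(s\theta-\xi)\,ds$. The first two assertions follow from the symbol calculus \cite{Zw}.

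Identify $\{|\xi|=b\}$ with $\cF$ by $\xi=b\eta$. The geodesic flow becomes $\varphi_t$, and $\Lambda+\frac12=(\frac14-\Delta_{\Sp})^{1/2}$. Insert a cutoff $\chi(\Lambda/k)$, with $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $b$. By Egorov's theorem at time $\pi/2$, the operator $T'=i^\Lambda\mathcal Bi^{-\Lambda}$ has the symbol $h_b$ on $\{|\xi|=b\}$. By the same theorem,
\[
\sum_\ell\Pi_{\ell+m}T'\Pi_\ell=\frac1{2\pi}\int_0^{2\pi}e^{-imt}e^{it\Lambda}T'e^{-it\Lambda}dt
\]
has the symbol $h_{b,m}$. Up to $o(1)$, our product is thus a matrix element of an operator with symbol $a=\prod h_{b,m_{i-1}-m_i}$. In terms of the distance $t$ from $\omega$, we have
\[
Z_\ell^\omega=\frac{\cos((\ell+\frac12)t-\frac\pi4)}{\pi\sqrt{\sin t}}+o(1)\quad\text{in }L^2(\Sp).
\]
This is a sum of two WKB states. Hence the matrix element tends to
\[
\frac1{2\pi}\int_{-\pi}^\pi e^{-i(m_0-m_n)t}\cA(a\circ\varphi_t)(\omega)\,dt=\cA a(\omega).\qedhere
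\]
\end{proof}

We shall also use the following observation. As a function of $(b,t)$, $\cA(h_b\circ\varphi_t)(\omega)$ is the Radon transform of the Schwartz function $q^\omega$ on $\R^2$ given by
\begin{equation}\label{Radon}
q^\omega(r\cos t,r\sin t)=\frac1{2\pi}\int_{\eta\perp\omega}q(r\omega\cos t+r\eta\sin t)\,d\eta=\sum_Lq_L(r,\omega)P_L(\cos t).
\end{equation}
The Radon transform is injective on Schwartz functions \cite{He}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Assume \eqref{data}. By Theorem \ref{thm:tail}, the tails agree, so Section \ref{sec:rel} applies. A \emph{test pair} $(\psi^1,\psi^2)$ of functions on $\Sp$ is a linear combination of $(1,1)$ and the pairs $(q^1_L(r,\cdot),q^2_L(r,\cdot))$. We call a pair $(a^1,a^2)$ of continuous functions on $\cF$ \emph{matched} if
\[
\int_\cF a^1(g)\psi^1(\omega)\,dg=\int_\cF a^2(g)\psi^2(\omega)\,dg\quad\text{for every test pair.}
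\]

\begin{prop}\label{prop:match}
Let $b>0$, $t\in\R$ and $\Phi\in C^1(\R)$. Test pairs are matched, and so are
\[
a^j=\Phi(h_b^j\circ\varphi_t)\qquad\text{and}\qquad
a^j=\frac{\Phi(h^j_b)-\Phi(h^j_b\circ\varphi_t)}{h^j_b-h^j_b\circ\varphi_t}.
\]
The quotient is understood as $\Phi'(h^j_b)$ where the denominator vanishes.
\end{prop}

\begin{proof}
We have $k^2\bar\sigma/\pi=\tr(2-\sS-\overline{\sS})$. So $\tr(B^j+\overline{B^j})$ is independent of $j$. The constant term in Proposition \ref{prop:key} shows that $\tr X$ is a relation. By Proposition \ref{prop:rel}(i), so is
\begin{equation}\label{lin}
\int_{\Sp}X_{\ell\ell}\,d\omega
\end{equation}
for each $\ell$. Next, let $f_0(k)$ be the backscattering amplitude of $V_0$. Then
\[
f(k,-\omega,\omega)=f_0(k)+\frac{2\pi}{ik}\beta_+(B),\qquad
\beta_\pm(X)=\sum_{\ell,\ell'}(\pm i)^{\ell+\ell'}n_\ell n_{\ell'}X_{\ell\ell'}(\omega).
\]
In $I^j(k,\pi)$, the terms containing $f_0$ are independent of $j$, by \eqref{lin}. Hence so is $\int\beta_+(B^j)\beta_-(\overline{B^j})\,d\omega$. The integral $\int X_{\ell_1\ell_2}X'_{\ell_3\ell_4}d\omega$ vanishes if $\ell_1+\dots+\ell_4$ is odd, so this bilinear form is real. The coefficient of $t^2$ in Proposition \ref{prop:key} shows that $\int\beta_+(X)\beta_-(GXG)\,d\omega$ is a relation. Up to a nonzero constant, its component of weight $\{\ell_1,\dots,\ell_4\}$ is
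\begin{equation}\label{quad}
\sum_{\{a,a'\},\{c,c'\}}(-1)^{\ell_a+\ell_{a'}}\bigl(G_{\ell_a}G_{\ell_{a'}}+G_{\ell_c}G_{\ell_{c'}}\bigr)\int_{\Sp}X_{\ell_a\ell_{a'}}X_{\ell_c\ell_{c'}}\,d\omega ,
\end{equation}
where the sum runs over the three pairings of $\{1,2,3,4\}$.

Take $(\ell_1,\dots,\ell_4)=(\ell+m_0,\ell,\ell'+m,\ell')$, where $\ell/k\to b$ and $\ell'/k\to b'\ne b$, $b'>0$. For a finitely supported sequence $d$, put $D=-\lambda\sum_i d(i)\Pi_{\ell+i}$. We replace $X$ by $\Gamma(X,D)$ in \eqref{lin} and \eqref{quad}, and take the coefficient of $\lambda^{n-1}$. By Proposition \ref{prop:rel}(ii), this gives relations. They are homogeneous, so we may evaluate them at $T^j$ in place of $B^j$.

Now let $k\to\infty$. The factors $G_{\ell_a}$ stay between positive constants, since $1\le P_\ell(z)\le(z+\sqrt{z^2-1})^\ell$. By Proposition \ref{prop:high}, every term containing a block between an index near $\ell$ and an index near $\ell'$ tends to $0$. Only the pairing $\{1,2\},\{3,4\}$ survives, with all factors $D$ in its first member. Put
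\begin{equation}\label{word}
a^j=\sum_{m_1,\dots,m_{n-1}}d(m_1)\cdots d(m_{n-1})\prod_{i=1}^nh^j_{b,m_{i-1}-m_i},\qquad m_n=0 .
\end{equation}
We conclude that $\int\cA a^j\,\cA h^j_{b',m}\,d\omega$ is independent of $j$. This holds for all $m$, and by continuity for all $b'$. By \eqref{Radon}, $\int a^jq^j_L(r,\omega)\,dg$ is independent of $j$. So is $\int a^jdg$: for $m_0=0$ this follows from \eqref{lin}, and for $m_0\ne0$ the integral vanishes. Thus \eqref{word} is matched.

Since $h_{b,m}$ decreases rapidly in $m$, we may take any bounded $d$. Choose $d(m)=1+\delta e^{ims}$, multiply by $e^{im_0t}$ and sum over $m_0$. The coefficients of $\delta^0$ and $\delta^1$ are
\[
(h^j_b\circ\varphi_t)^n\qquad\text{and}\qquad\sum_{i=1}^{n-1}(h^j_b\circ\varphi_t)^i(h^j_b\circ\varphi_{t+s})^{n-i}.
\]
The case $n=1$ and a second use of \eqref{Radon} show that the pairs $q^j_L(r,\cdot)$ are matched. Hence all test pairs are matched. The other assertions now follow for polynomial $\Phi$, and then for all $\Phi$ by approximation in $C^1$.
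\end{proof}

The statement on test pairs determines each $q_L$ up to an orthogonal transformation of $\cH_L$. The same ambiguity occurs in Kam's method in electron microscopy \cite{Kam}. We remove it by concentrating $\Phi$ at the maximum of $h_b$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By (G) and Proposition \ref{prop:match}, there are orthogonal maps $O_L$ of the real spaces $\cH_L$, $L=1,2$, such that $q_L^2(r,\cdot)=O_Lq^1_L(r,\cdot)$ for all $r$. The map $O_1$ is induced by an element of $O(3)$. Composing $V^2$ with an orthogonal transformation, we may assume $O_1=1$. Then $(Y,Y)$ for $Y\in\cH_1$ and $(Y,O_2Y)$ for $Y\in\cH_2$ are test pairs. We shall prove that $q^1=q^2$.

Let $b$ expose the plane of $g_0=(\omega_0,\eta_0)$ for $q^1$, and write $h^j=h^j_b$. By Proposition \ref{prop:match}, $h^1$ and $h^2$ have the same distribution, and hence the same maximum $M$. Put
\[
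\Phi_\delta(y)=(y-M+\delta)_+^2,\qquad N_\delta=\int_\cF\Phi_\delta(h^j)\,dg .
\]
Along a sequence $\delta\to0$, the measures $N_\delta^{-1}\Phi_\delta(h^j)\,dg$ converge to probability measures $\nu^j$. The measure $\nu^1$ has mass $1/2$ at each of $(\omega_0,\pm\eta_0)$. Non-degeneracy gives $N_\delta\le C\delta^{7/2}$. Near a maximum point of $h^2$, we have $h^2\ge M-C\operatorname{dist}^2$. Hence each such point is an atom of $\nu^2$.

For every test pair and every $t$, we have
\begin{equation}\label{first}
\int\psi^1(\omega\cos t+\eta\sin t)\,d\nu^1=\int\psi^2(\omega\cos t+\eta\sin t)\,d\nu^2 .
\end{equation}
Taking $t=0$ and $\cH_1$, we get $\int\omega\,d\nu^2=\omega_0$. So $\omega=\omega_0$ on the support of $\nu^2$. Taking $t=\pi/2$ and summing squares over an orthonormal basis of $\cH_2$, we get $\iint P_2(\eta\cdot\eta')\,d\nu^2d\nu^2=1$. Therefore $h^2$ attains its maximum exactly at two points $(\omega_0,\pm\eta_0^2)$. Each has mass $1/2$, since $h^2$ is even in $\eta$.

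Put $\eta_0^1=\eta_0$ and, for $0<|t|<\pi$,
\[
\omega^j_t=\omega_0\cos t+\eta_0^j\sin t,\qquad w^j(t)=\frac1{M-h^j(\varphi_t(\omega_0,\eta^j_0))}.
\]
For small $\delta$, the functions $\Phi_\delta(h^j)$ and $\Phi_\delta(h^j\circ\varphi_t)$ have disjoint supports. We divide the quotient in Proposition \ref{prop:match} by $N_\delta$ and pass to the limit. We find that
\begin{equation}\label{second}
\sum_\pm w^j(\pm t)\bigl(\psi^j(\omega_0)+\psi^j(\omega^j_{\pm t})\bigr)
\end{equation}
is independent of $j$. The test pairs $(1,1)$ and $(Y,Y)$, $Y\in\cH_1$, show that the same is true of
\[
w^j(t)+w^j(-t)\qquad\text{and}\qquad\bigl(w^j(t)-w^j(-t)\bigr)\eta_0^j .
\]
Since $w^1$ is not even, $\eta_0^2=\pm\eta_0$. We may choose $\eta_0^2=\eta_0$, and then $w^1=w^2$.

Fix $L$ and $r$. Put $Y=q^1_L(r,\cdot)-q^2_L(r,\cdot)$ and $F(t)=Y(\omega^1_t)$. By \eqref{first}, $F$ is odd. By \eqref{second}, $(w^1(t)-w^1(-t))F(t)=0$. The trigonometric polynomial $F$ thus vanishes on an interval, and so identically. Hence the homogeneous polynomial $Y$ vanishes on every exposed plane. There are infinitely many of these, so $Y=0$. This proves $q^1=q^2$.
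\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The spanning condition says that finitely many radial coefficients of $q$ are linearly independent. It is open and dense. Consider the further condition that every $b$ in some compact interval exposes a plane, and that this plane is not constant. The plane depends smoothly on $b$ by the implicit function theorem. So this condition is open and gives infinitely many exposed planes. We show that it is dense by three small perturbations.

We may assume that $h_1$ has a maximum at $g_0=(e_1,e_2)$. First, we add a small positive multiple of $\exp(-(x_1-1)^2-x_2^2/2-x_3^2)$. Its X-ray transform has a unique and non-degenerate maximum on the line $e_1+\R e_2$. The same is then true of $h_1$. Second, if $h_1(\varphi_tg_0)$ is even, we add a small positive bump supported near $(0,2,0)$. This changes $h_1(\varphi_tg_0)$ only near $t=\pi/6$ and $t=5\pi/6$. Now every $b$ near $1$ exposes a plane.

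Suppose that this plane is $\{x_3=0\}$ for all $b$ near $1$. The maximum is then at $\varphi_{t(b)}g_0$, with $t(b)=O(b-1)$. Third, we add a small multiple of $\tilde q=x_3(x_1-1)e^{-r^2}$. It vanishes to second order on $e_1+\R e_2$, so the maximum for $b=1$ does not move. It also vanishes on $\{x_3=0\}$. Hence, if the plane were still constant, the maximizing lines would be unchanged and would be critical for the X-ray transform of $\tilde q$. However, the integral of $(x_1\partial_3-x_3\partial_1)\tilde q$ over such a line is
\[
\sqrt\pi\,e^{-b^2}\bigl(b^2\cos^2t(b)-b\cos t(b)+\tfrac12\sin^2t(b)\bigr)=\sqrt\pi\,e^{-1}(b-1)+O((b-1)^2).
\]
This is nonzero for $b\ne1$ close to $1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:total}}\label{sec:total}
We prepare two lemmas.

\begin{lem}\label{lem:v}
For $b>0$ and $n\in\Sp$, put
\[
v_b(n)=\frac b\pi\int_{\theta\cdot n>0}\int_b^\infty\frac{q(r\theta)}{\sqrt{r^2-b^2}}\,dr\,d\theta .
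\]
Then $h_{b,1}(\omega,\eta)=(\omega-i\eta)\cdot\nabla v_b(\omega\times\eta)$. If $h_{b,1}=0$ for all $b$, then $q$ is even.
\end{lem}

\begin{proof}
Let $n=\omega\times\eta$ and $\omega_t=\omega\cos t+\eta\sin t$. Then $h_b(\varphi_tg)=\int_{n^\perp}q(x)\delta(x\cdot\omega_t-b)\,dx$. Polar coordinates give
\[
\frac1{2\pi}\int_0^{2\pi}h_b(\varphi_tg)\,\omega_t\,dt=\frac b\pi\int_{\theta\perp n}\theta\int_b^\infty\frac{q(r\theta)}{\sqrt{r^2-b^2}}\,dr\,d\theta=\nabla v_b(n).
\]
This is the formula. The last assertion follows because the hemispherical transform is injective on odd functions \cite{Ru} and the Abel transform is injective.
\end{proof}

\begin{lem}\label{lem:orth}
If $v,v'$ are real analytic on $\Sp$ and $\nabla v\cdot\nabla v'=0$, then one of them is constant.
\end{lem}

\begin{proof}
Suppose that $v$ is not constant. Its critical set is a finite graph, and $v$ is constant on each component. Let $Z$ be the union of the components which are not points. A real analytic curve has an even number of half-branches at each point \cite{Su}. Hence every component of $Z$ contains a Jordan curve.

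If $Z\ne\emptyset$, take an open disc bounded by such a curve which contains the fewest components of $Z$. By minimality it contains none. Let $U$ be a component of this disc minus $Z$. Its boundary lies in one component of $Z$, so $v$ is constant on $\partial U$. If $Z=\emptyset$, let $U=\Sp$. In both cases $v$ has an extremum in $U$, which is an isolated critical point. All nearby gradient lines of $v$ converge to it, and $v'$ is constant along them. Thus $v'$ is constant on an open set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
The tails agree by Theorem \ref{thm:tail}. By the optical theorem $\sigma=4\pi k^{-1}\Im f(k,\omega,\omega)$, the sum
\[
\sum_{\ell,\ell'}\cos\frac{(\ell-\ell')\pi}2\,n_\ell n_{\ell'}\bigl(B^j+\overline{B^j}\bigr)_{\ell\ell'}(\omega)
\]
is independent of $j$. By Propositions \ref{prop:key} and \ref{prop:rel}(i), $X_{\ell\ell'}(\omega)$ is a relation whenever $\ell-\ell'$ is even. Proposition \ref{prop:high} gives $\cA h^1_{b,m}=\cA h^2_{b,m}$ for even $m$. By \eqref{Radon}, the even parts of $q^1$ and $q^2$ agree. In particular, $h^1_{b,m}=h^2_{b,m}$ for even $m$.

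Next we apply Propositions \ref{prop:rel}(ii) and \ref{prop:high} to $X_{\ell\ell}(\omega)$. For $m,m'\ge1$, the averages $\cA$ of
\begin{equation}\label{closed}
|h^j_{b,m}|^2\qquad\text{and}\qquad\Re\bigl(h^j_{b,m}h^j_{b,m'}\overline{h^j_{b,m+m'}}\bigr)
\end{equation}
are independent of $j$. The functions \eqref{closed} depend only on $n=\omega\times\eta$ and are even in $n$. On such functions $\cA$ is the Funk transform, which is injective \cite{He}. So \eqref{closed} themselves are independent of $j$. By Lemma \ref{lem:v}, it remains to prove that $h^2_{b,1}=\pm h^1_{b,1}$ with one sign for all $(b,g)$.

In case (a), both sides vanish. In case (b), $h^j_{b,1}(g)$ is real analytic in $(b,g)$. By Lemma \ref{lem:v} and \eqref{closed},
\[
\nabla(v_b^1-v_b^2)\cdot\nabla(v_b^1+v_b^2)=0 .
\]
Lemma \ref{lem:orth} gives a sign for each $b$. One sign occurs for uncountably many $b$, and then for all $b$ by analyticity.

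We now define $\cE_0$. Where $h_{b,1},\dots,h_{b,4}$ do not vanish, let $\alpha_1,\dots,\alpha_4$ be their arguments, and put
\[
\chi_1=\alpha_2-2\alpha_1,\qquad\chi_2=\alpha_1+\alpha_2-\alpha_3,\qquad\chi_3=\alpha_1+\alpha_3-\alpha_4 .
\]
Fix a countable dense subset of $(0,\infty)\times\cF$. We require that, at each of its points, the $\chi_i$ are defined and no non-empty subsum of them lies in $\pi\mathbb Z$. We also require that $0$ is a regular value of $(b,g)\mapsto h_{b,1}(g)\in\mathbb C$. At each point, the linear map $q\mapsto(h_{b,1},\dots,h_{b,4})$ is onto $\mathbb C^4$. To see this, take the functions $\Re(c\,((\omega+i\eta)\cdot x)^m)$ times radial bumps supported just outside $r=b$. Hence the first requirement is open and dense at each point, and the second is residual by parametric transversality. Thus $\cE_0$ is residual.

Let $q^1\in\cE_0$. At a point of the dense set, \eqref{closed} gives $\chi_i^2\equiv\pm\chi_i^1\pmod{2\pi}$. The sum $\chi_1+\chi_2+\chi_3=2\alpha_2-\alpha_4$ is the same for both potentials. So the sum of those $\chi_i^1$ which change sign lies in $\pi\mathbb Z$, and therefore none of them does. From $\chi_1^1\equiv\chi_1^2$ we get $(h^1_{b,1})^2=(h^2_{b,1})^2$, and this holds everywhere by continuity. The zero set of $h^1_{b,1}$ has codimension two, so its complement is connected. Hence the sign is constant.
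\end{proof}

\appendix
\section{The Parameters of the Yukawa Potential}\label{app}
\begin{proof}[Proof of Theorem \ref{thm:tail}]
In $\Omega$, the family $\sS-1$ is meromorphic and of trace class, with poles of finite rank. By the meromorphic Fredholm theorem,
\begin{equation}\label{Theta}
\frac{k^2\bar\sigma}\pi=\tr(1-\sS)+\sum_\ell(2\ell+1)\Bigl(1-\frac1{s_\ell}\Bigr)-\tr(\sS^{-1}-\sS_0^{-1})
\end{equation}
is meromorphic in $\Omega$. We locate its poles for large $u$ with $|\arg u|\le\phi/2$. The first term has none there.

For $\ell$ with $(-1)^\ell Q>0$, consider the disc $|u-(2\ell+1)/\zeta_0|<\delta$, where $\delta>0$ is small and fixed. By Lemma \ref{lem:s} and Rouch\'e's theorem, $s_\ell$ has exactly one zero in this disc when $\ell$ is large. At that zero, $|\partial_us_\ell|$ is comparable to $\ell^{-1}$. No other $s_{\ell'}$ vanishes in the disc. Outside the discs, $|s_\ell|\ge c_\delta/(\ell+1)$ for all $\ell$.

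We claim that the last term of \eqref{Theta} is holomorphic and bounded outside the discs. Put $D=\sS_0^{-1}$. From $\tau D=\gamma^{-1}G(1-AD)$ and Lemma \ref{lem:G}(i), we see that $\tau D\to(\mu/Q)J$ in some $\cD_\rho$ as $u\to\infty$. By Proposition \ref{prop:direct}(ii),
\[
B=B'+\ep^{-1}JU\mathsf MU^*.
\]
Here, $B'$ is holomorphic at $k_0$, $\mathsf M$ is an invertible matrix, and $U$ is an isometry on a finite dimensional space such that $\rho^\Lambda U$ is bounded for all $\rho$. The second term is absent if $B$ has no pole. The operator
\[
W=(\sS_0+B')^{-1}=D-D\Gamma(B',D)D
\]
exists for large $u$, and $\tau U^*WJU\to\mu/Q$. Therefore
\[
\sS^{-1}=W-WJU\bigl(\ep\mathsf M^{-1}+U^*WJU\bigr)^{-1}U^*W=D+O(|\tau|^{-1})
\]
in trace norm. This proves the claim.

Consequently, \eqref{Theta} has no poles outside the discs for large $u$. Its integral over the boundary of the $\ell$-th disc has modulus comparable to $\ell^2$, so each distant disc contains a pole. Since $\delta$ is arbitrary, the poles are asymptotic to the stated progression. They accumulate at $k=i\mu/2$, which identifies $\mu$. The spacing of the progression gives $\zeta_0$, and hence $|Q|$. Its offset gives the sign of $Q$.
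\end{proof}

\end{document}
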